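\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\go}{\G^{(0)}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ew}{\varnothing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Simplicity of groupoid $L^p$-operator algebras]{Simplicity of $L^p$-operator algebras associated to twisted non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize simplicity of the reduced $C^*$-algebra of a twisted, topologically principal \'etale groupoid, not necessarily Hausdorff, by minimality together with a condition on finite subsets of the isotropy groups. No amenability is assumed. We then show that if this $C^*$-algebra is simple, so is the reduced $L^p$-operator algebra for every $p\in[1,\infty]$. Simplicity of the Steinberg algebra is not enough for any $p\in(1,\infty)$.
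\end{abstract}

\maketitle

\section{Introduction}

An \'etale groupoid $\G$ has a reduced $L^p$-operator algebra $F^p_r(\G)$ for each $p\in[1,\infty]$, and the case $p=2$ is its reduced $C^*$-algebra \cite{GL,BKM}. If $\G$ is Hausdorff and topologically principal, each of these algebras is simple exactly when $\G$ is minimal. If $\G$ is not Hausdorff, each may contain \emph{singular elements}, which are functions whose support has empty interior. Clark, Exel, Pardo, Sims and Starling proved that for $\G$ second countable and effective, $C^*_r(\G)$ is simple if and only if $\G$ is minimal and $C^*_r(\G)$ has no nonzero singular element \cite[Proposition~4.3 and Theorem~4.10]{CEPSS}. Bardadyn, Kwa\'sniewski and McKee extended this kind of criterion to twisted groupoids and to all $p$ \cite{BKM}.

These criteria leave two problems. First, they refer to the elements of a completion and not to the groupoid. The second question in \cite{CEPSS} asks for a groupoid condition, and it is pointed out there, following \cite{EP}, that in the twisted case the twist has to enter. Second, there is a separate condition for each $p$. There is no evident relation between them, because neither of $F^p_r(\G)$ and $C^*_r(\G)$ need contain the other. In this paper we solve the first problem for arbitrary twists, and we show that the condition for $p=2$ implies all the others.

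Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:cond} we introduce condition~(C). It asks that the identity matrix, indexed by a finite subset of an isotropy group, be an average of correlation matrices that respect the way in which the arrows merge at nearby units. The main step, Proposition~\ref{prop:boundary}, moves such averages into an amenable subgroup of the isotropy group.

Our main results are in Section~\ref{sec:alg}. Theorem~\ref{thm:singular} says that the reduced $C^*$-algebra of a twisted \'etale groupoid has no nonzero singular element if and only if (C) holds, and that in this case no reduced $L^p$-operator algebra has one. Theorem~\ref{thm:simple} is the resulting characterization of simplicity. In particular, the hypotheses of \cite[Theorem~4.10(3)]{CEPSS} already imply that $F^p_r(\G)$ is simple for every $p\in[1,\infty]$, and that the completion in the $I$-norm is simple. Section~\ref{sec:ex} contains three examples.

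The closest earlier work concerns the untwisted case with $p=2$. Compactly supported singular functions are understood by \cite{BGHL}. Hume \cite{Hume} described the vanishing of the singular ideal by weak containment of representations. His criterion involves only the isotropy groups when these are amenable, and involves a neighbourhood of them in general. Our limit characters are the twisted form of his limit subgroups. His preprint \cite{Hume2} decomposes the canonical trace into states that are constant on cosets, an idea related to our resolutions. We use no result of \cite{Hume2}, and we compare the two criteria in Section~\ref{ex:klein}. Our use of the Furstenberg boundary is modelled on \cite{BDL,BKKO}, and the passage from $p=2$ to other exponents adapts the transference method of Herz \cite{Herz}.

One would like simplicity to be independent of $p$. We prove only one direction of this in general, and we leave the following questions open.

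1. If $F^p_r(\G)$ is simple for a single $p\in(1,\infty)$, must $C^*_r(\G)$ be simple? Corollary~\ref{cor:converse} gives a positive answer for a class of isotropy groups.

2. What happens for $p=1$? We do not know whether $F^1_r(\G)$ is simple for the groupoid of Section~\ref{ex:lazy}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Twisted \'etale groupoids}

\medskip

Throughout, $\G$ is a second-countable, locally compact \'etale groupoid whose unit space $\go$ is Hausdorff. We write $\G_y=s^{-1}(y)$, and $\G^y_y$ for the isotropy group at $y$. The groupoid is \emph{minimal} if every orbit is dense, and \emph{topologically principal} if the units with trivial isotropy are dense. Effective groupoids are topologically principal; see \cite[Section~2]{CEPSS}.

A \emph{twist} is a Fell line bundle $\Ll$ over $\G$. This is a locally trivial Hermitian line bundle with $\Ll|_{\go}=\go\times\CC$, equipped with a continuous associative multiplication $\Ll_\gamma\times\Ll_\eta\to\Ll_{\gamma\eta}$ and an involution $\Ll_\gamma\to\Ll_{\gamma^{-1}}$ such that $|ab|=|a||b|$ and $a^*a=|a|^2$. The untwisted case is $\Ll=\G\times\CC$, and we then omit $\Ll$ from the notation.

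Let $\Cc(\G,\Ll)$ be the span of the spaces $C_c(B,\Ll)$, where $B$ ranges over the open bisections and sections are extended by zero. It is a $*$-algebra under convolution.

\medskip

\noindent\textbf{Reduced $L^p$-operator algebras}

\medskip

For $y\in\go$ and $p\in[1,\infty]$, let $\lambda^p_y$ be the representation of $\Cc(\G,\Ll)$ by left convolution on $\ell^p(\G_y,\Ll)$. For $p=\infty$ we use the sections vanishing at infinity. For a nonempty set $P\subseteq[1,\infty]$, let $F^P_r(\G,\Ll)$ be the completion of $\Cc(\G,\Ll)$ in the norm
\[
\|f\|_P=\sup\{\|\lambda^p_y(f)\| : p\in P,\ y\in\go\}.
\]
The choice $P=\{p\}$ gives $F^p_r(\G,\Ll)$, the choice $P=\{2\}$ gives $C^*_r(\G,\Ll)$, and $P=\{1,\infty\}$ gives the $I$-norm. A Banach algebra is \emph{simple} if it has no nontrivial closed ideal.

The matrix entries of $\lambda^p_y(f)$ have moduli $|f(\gamma\eta^{-1})|$ for $\gamma,\eta\in\G_y$. So $\|f\|_P$ dominates the supremum norm, with equality if $f$ is supported in a bisection. The same formula holds in the completion, so each $a\in F^P_r(\G,\Ll)$ determines, and is determined by, a bounded section of $\Ll$. We denote this section by $a$ as well.

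\medskip

\noindent\textbf{Hausdorff units}

\medskip

An element $a\in F^P_r(\G,\Ll)$ is \emph{singular} if $\{\gamma : a(\gamma)\neq0\}$ has empty interior. The set of \emph{Hausdorff units} is
\[
D=\go\setminus s\big(\overline{\go}\setminus\go\big).
\]
The next lemma is well known; compare \cite[Lemma~4.2]{CEPSS}.

\begin{lemma}\label{lem:D}
The set $D$ is dense and invariant, and it contains every unit with trivial isotropy. For $p\in P$, an element $a\in F^P_r(\G,\Ll)$ is singular if and only if $\lambda^p_y(a)=0$ for all $y\in D$.
\end{lemma}

\begin{proof}
The set $N=\overline{\go}\setminus\go$ is closed, nowhere dense and invariant under conjugation, and it consists of isotropy. Cover $\G$ by countably many open bisections. Then $s(N)$ is meagre, and the first statement follows from Baire's theorem.

Let $s(\gamma)\in D$ and $f\in C_c(B,\Ll)$ with $\gamma\notin B$. Then $f$ vanishes near $\gamma$. Otherwise a sequence would converge both to $\gamma$ and to some $\gamma'\in B$, giving $\gamma'^{-1}\gamma\in N$. So every element of $\Cc(\G,\Ll)$ is continuous at $\gamma$, and hence so is the uniform limit $a$. As $s^{-1}(D)$ is dense in $\G$, the element $a$ is singular exactly when it vanishes on $s^{-1}(D)$. Since $D$ is invariant, this is the second statement.
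\end{proof}

\medskip

\noindent\textbf{Two classical facts}

\medskip

The Furstenberg boundary $\partial\Gamma$ of a discrete group $\Gamma$ is a compact $\Gamma$-space with the following two properties. The weak$^*$ closure of the orbit of any probability measure on $\partial\Gamma$ contains a point mass, and every point stabilizer is amenable \cite[Section~2]{BKKO}.

We also use the Marcinkiewicz--Zygmund theorem \cite{MZ}. Let $1/p+1/q=1$, and let $T$ be a finite square matrix with norm $\|T\|_p$ as an operator on $\ell^p$. For vectors $\xi_j,\eta_i$ in a Hilbert space,
\begin{equation}\label{eq:MZ}
\Big|\sum_{i,j}T_{ij}\langle\xi_j,\eta_i\rangle\Big|\le\|T\|_p\,\big\|(\|\xi_j\|)_j\big\|_{\ell^p}\,\big\|(\|\eta_i\|)_i\big\|_{\ell^q}.
\end{equation}
Our inner products are linear in the first variable.

\section{A condition on the isotropy groups}\label{sec:cond}

In this section we fix $x\in\go$ and write $\Gamma=\G^x_x$. This is a countable group. The unit vectors in the fibres of $\Ll$ over $\Gamma$ form a central extension
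\[
1\to\TT\to E\to\Gamma\to1 .
\]
We write $\dot a$ for the image of $a\in E$, and $E_\Lambda$ for the preimage of $\Lambda\subseteq\Gamma$.

\subsection{Limit characters}

Let $Z$ be the set of functions $\chi:E\to\CC$ with $|\chi|\le1$ and $\chi(ta)=t\chi(a)$ for $t\in\TT$. It is compact and metrizable under pointwise convergence. The group $\Gamma$ acts on it by $(\dot g\chi)(a)=\chi(g^{-1}ag)$. Define $\tau\in Z$ by $\tau(t)=t$ for $t\in\TT$ and $\tau=0$ off $\TT$.

For $f\in\Cc(\G,\Ll)$, the restriction $f_x$ of $f$ to $\Gamma$ is a finite linear combination of elements of $E$. So $\chi(f_x)$ is defined by linearity, and $\tau(f_x)=f(x)$.

For each $a\in E$ choose an open bisection $B_a\ni\dot a$ and a section $u_a\in C_c(B_a,\Ll)$ with $u_a(\dot a)=a$, with $|u_a|\le1$, and with $|u_a|=1$ near $\dot a$. We arrange that $u_{ta}=tu_a$, and that $u_1\in C_c(\go)$ equals $1$ near $x$. The only arrow of $B_a$ with range or source $x$ is $\dot a$, so
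\[
(u_a^*fu_b)_x=a^{-1}f_x\,b\qquad\text{for } f\in\Cc(\G,\Ll).
\]
For $y\in\go$ define $\chi_y\in Z$ by $\chi_y(a)=u_a(y)$.

\begin{definition}
A \emph{limit character} at $x$ is a limit of a sequence $\chi_{y_n}$, where $y_n\in D$ and $y_n\to x$. We write $X$ for the set of limit characters at $x$.
\end{definition}

The set $X$ is nonempty and compact. Part (1) of the next lemma shows that it does not depend on the choice of the $u_a$.

\begin{lemma}\label{lem:limit}
Let $f\in\Cc(\G,\Ll)$ and $\chi\in X$.
\begin{enumerate}
\item We have $f(y)-\chi_y(f_x)\to0$ as $y\to x$ in $\go$.
\item The set $E_\chi=\{a\in E:\chi(a)\ne0\}$ is a subgroup containing $\TT$, and $\chi:E_\chi\to\TT$ is a homomorphism. The set $X$ is $\Gamma$-invariant.
\item If $a_1,\dots,a_m$ lie in distinct left cosets of $E_\chi$, then for all $p\in[1,\infty]$,
\[
\big\|\big[\chi(a_i^{-1}f_x\,a_j)\big]_{i,j}\big\|_p\le\sup_{y\in D}\|\lambda^p_y(f)\| .
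\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $f\in C_c(B,\Ll)$. If $B$ contains some $\dot a\in\Gamma$, then $B$ and $B_a$ have the same arrows over a neighbourhood of $x$, and the claim follows from continuity on $B\cap B_a$. If $B\cap\Gamma=\emptyset$, then $f(y)=0$ for $y$ near $x$. Otherwise, units tending to $x$ would accumulate in a compact subset of $B$ at an element of $\Gamma$.

(2) Write $\chi=\lim\chi_{y_n}$. For fixed $a$ and large $n$ we have $|\chi_{y_n}(a)|\in\{0,1\}$. If $a,b\in E_\chi$, then eventually $y_n\in B_a\cap B_b$, and so $(u_a^*u_b)(y_n)=\overline{\chi_{y_n}(a)}\chi_{y_n}(b)$. By (1), $\chi(a^{-1}b)=\overline{\chi(a)}\chi(b)$.

For $y$ near $x$, let $y'$ be the range of the arrow of $B_a$ with source $y$. By (1),
\begin{equation}\label{eq:move}
\chi_{y'}(b)=(u_a^*u_bu_a)(y)=\chi_y(a^{-1}ba)+o(1)\qquad\text{as } y\to x .
\end{equation}
Since $D$ is invariant, this gives $\dot a\chi\in X$.

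(3) For large $n$, each $u_{a_i}\delta_{y_n}$ is a unit vector supported on one arrow of $\G_{y_n}$. These arrows are eventually distinct, because $(u_{a_i}^*u_{a_j})(y_n)\to\chi(a_i^{-1}a_j)=0$ for $i\ne j$. The compression of $\lambda^p_{y_n}(f)$ to them has entries $(u_{a_i}^*fu_{a_j})(y_n)$. By (1), these converge to $\chi(a_i^{-1}f_x\,a_j)$.
\end{proof}

We call $H_\chi=E_\chi/\TT\le\Gamma$ a \emph{limit subgroup}. For $h\in\Gamma$, the set $X_h=\{\chi\in X:h\in H_\chi\}$ is clopen.

\subsection{Condition (C)}

A \emph{correlation matrix} is a positive semidefinite matrix whose diagonal entries are all $1$. We say that a correlation matrix $M$ indexed by a subset of $E$ is \emph{compatible} with $\chi\in X$ if
\[
M(a,b)=\chi(a^{-1}b)\qquad\text{whenever }\chi(a^{-1}b)\neq0 .
\]

\begin{definition}\label{def:C}
\emph{Condition} (C) \emph{holds at} $x$ if, for every finite set $F\subseteq E$ whose elements have distinct images in $\Gamma$, the $F\times F$ identity matrix is a convex combination of correlation matrices, each compatible with some limit character. We say $(\G,\Ll)$ satisfies (C) if it holds at every unit.
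\end{definition}

In the untwisted case we can take $F\subseteq\Gamma$. Compatibility then means that $M(a,b)=1$ whenever $a$ and $b$ lie in the same left coset of the limit subgroup.

It is convenient to treat all finite sets at once. A \emph{resolution} is a family $(\mu_{a,b})_{a,b\in E}$ of complex Radon measures on $X$ such that
\begin{enumerate}
\item[(R1)] the kernel $(a,b)\mapsto\int\varphi\,d\mu_{a,b}$ is positive semidefinite for all $\varphi\ge0$ in $C(X)$;
\item[(R2)] $\mu_{a,b}(X)=\tau(a^{-1}b)$ for all $a,b\in E$;
\item[(R3)] $|\chi(h)|^2\,d\mu_{ah,b}(\chi)=\overline{\chi(h)}\,d\mu_{a,b}(\chi)$ for all $a,b,h\in E$.
\end{enumerate}
Each $\mu_{a,a}$ is a probability measure, and $\|\mu_{a,b}\|\le1$. So the resolutions form a compact convex set under entrywise weak$^*$ convergence.

We call a resolution \emph{uniform} if $\mu_{a,a}=\mu_{1,1}$ for all $a$, and \emph{covariant} if $\dot a_*\mu_{a,a}=\mu_{1,1}$ for all $a$. The group $\Gamma$ acts on resolutions by \emph{conjugation},
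\[
(\dot g\cdot\mu)_{a,b}=\dot g_*\,\mu_{g^{-1}ag,\,g^{-1}bg}.
\]
The uniform resolutions and the covariant resolutions are closed invariant sets for this action.

\begin{lemma}\label{lem:uniform}
Condition {\rm(C)} holds at $x$ if and only if there is a uniform resolution. If $\mu$ is one, then for $\mu_{1,1}$-almost every $\chi$ there are unit vectors $e_\chi(a)$, $a\in E$, in a Hilbert space such that
\begin{equation}\label{eq:vectors}
d\mu_{a,b}=\langle e_\chi(a),e_\chi(b)\rangle\,d\mu_{1,1}
\quad\text{and}\quad
e_\chi(ah)=\overline{\chi(h)}\,e_\chi(a)\ \text{ for }h\in E_\chi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be uniform. By (R1) we have $|\mu_{a,b}|\le\mu_{1,1}$, so there are densities $M_\chi(a,b)$. As $\Gamma$ is countable, (R3) lets us choose them so that, for almost every $\chi$, the kernel $M_\chi$ is positive semidefinite with unit diagonal and satisfies $M_\chi(ah,b)=\overline{\chi(h)}M_\chi(a,b)$ for $h\in E_\chi$. Writing $M_\chi$ as a Gram matrix gives \eqref{eq:vectors}.

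For $F$ as in Definition~\ref{def:C}, the restriction of $M_\chi$ to $F\times F$ is compatible with $\chi$, and its integral is the identity by (R2). The compatible correlation matrices form a compact set, so their convex hull is closed. Thus (C) holds.

Conversely, suppose that the $F\times F$ identity is a convex combination $\sum_jt_jM_j$, with $M_j$ compatible with $\chi_j$. Extend $M_j$ to $\TT F\times\TT F$ by $M_j(ta,t'b)=\bar tt'M_j(a,b)$, and write it as the Gram matrix of unit vectors $e_j(a)$. If $h\in E_{\chi_j}$ and $a,ah\in\TT F$, then $\langle e_j(ah),e_j(a)\rangle=\overline{\chi_j(h)}$ has modulus one. Hence $e_j(ah)=\overline{\chi_j(h)}e_j(a)$. So the measures $\mu_{a,b}=\sum_jt_jM_j(a,b)\delta_{\chi_j}$ satisfy the conditions for a uniform resolution whenever all indices lie in $\TT F$. Let $F$ increase to a transversal for $\Gamma$ and take a weak$^*$ cluster point.
\end{proof}

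\subsection{Reduction to an amenable subgroup}

\begin{lemma}\label{lem:amenable}
Let $\mu$ be a resolution, let $K\le\Gamma$ be finitely generated, and put $Y=\{\chi\in X:K\subseteq H_\chi\}$. If $\mu_{1,1}(Y)>0$, then $[K,K]$ is finite. In particular, $K$ is amenable.
\end{lemma}

\begin{proof}
The set $Y$ is clopen, and every $\chi\in Y$ equals $1$ on $[E_K,E_K]$. Take $w_1,\dots,w_n\in[E_K,E_K]$ with distinct images in $\Gamma$. By (R3) and Hermitian symmetry, every entry of the matrix $[\mu_{w_i,w_j}(Y)]$ equals $\mu_{1,1}(Y)$. By (R1) and (R2), this matrix is dominated by the identity. Hence $n\,\mu_{1,1}(Y)\le1$. Since $[E_K,E_K]$ maps onto $[K,K]$, the latter is finite.
\end{proof}

For $\Lambda\le\Gamma$, let $X^\Lambda$ be the closed set $\{\chi\in X:H_\chi\subseteq\Lambda\}$.

\begin{prop}\label{prop:boundary}
For every resolution $\mu$ there are an amenable subgroup $\Lambda\le\Gamma$ and a limit $\mu'$ of conjugates of $\mu$ such that $\mu'_{1,1}(X^\Lambda)=1$.
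\end{prop}

\begin{proof}
Given a finite set $F\subseteq\Gamma$, partition $X$ into clopen pieces $Y$ according to the value of $H_\chi\cap F$. On a piece of positive $\mu_{1,1}$-measure, this value generates an amenable group by Lemma~\ref{lem:amenable}. That group fixes a probability measure $m_Y$ on $\partial\Gamma$. Let $\nu$ be a weak$^*$ cluster point, as $F$ increases, of the measures $\sum_Y\mu_{1,1}|_Y\times m_Y$ on $X\times\partial\Gamma$.

The first marginal of $\nu$ is $\mu_{1,1}$. Let $m$ be the second. Since $X_h$ is clopen, the measure $A\mapsto\nu(X_h\times A)$ on $\partial\Gamma$ is $h$-invariant for every $h\in\Gamma$. If $O\subseteq\partial\Gamma$ is open and $hO\cap O=\emptyset$, this measure therefore gives at most half of its mass to $O$. Thus
\begin{equation}\label{eq:half}
\mu_{1,1}(X_h)\le2\,m(\partial\Gamma\setminus O).
\end{equation}

Choose a net $(g_i)$ in $\Gamma$ and $w\in\partial\Gamma$ with $g_im\to\delta_w$. Passing to a subnet, we may assume that $g_i\cdot\mu$ converges to a resolution $\mu'$. Let $\Lambda$ be the stabilizer of $w$, which is amenable. For $h\notin\Lambda$, choose an open set $O\ni w$ with $hO\cap O=\emptyset$. Applying \eqref{eq:half} to $g_i^{-1}hg_i$ and $g_i^{-1}O$ gives
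\[
(g_i\cdot\mu)_{1,1}(X_h)=\mu_{1,1}(X_{g_i^{-1}hg_i})\le2\,(g_im)(\partial\Gamma\setminus O)\longrightarrow0 .
\]
So $\mu'_{1,1}(X_h)=0$. The complement of $X^\Lambda$ is the union of these countably many sets $X_h$.
\end{proof}

\begin{cor}\label{cor:covariant}
If there is a covariant resolution, then {\rm(C)} holds at $x$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:boundary} there are a covariant resolution $\mu$ and an amenable subgroup $\Lambda$ with $\mu_{1,1}(X^\Lambda)=1$. By covariance,
\begin{equation}\label{eq:conc}
\mu_{a,a}(X^\Lambda)=1\qquad\text{for all }a\in E_\Lambda .
\end{equation}
The set of all resolutions satisfying \eqref{eq:conc} is therefore nonempty, compact and convex. The group $\Lambda$ acts on it by the left translations $(\mu_{a,b})\mapsto(\mu_{g^{-1}a,g^{-1}b})$. By amenability there is a fixed point, which we again call $\mu$.

Put $\tilde\mu_{a,b}=\mu_{1,a^{-1}b}$ if $a^{-1}b\in E_\Lambda$, and $\tilde\mu_{a,b}=0$ otherwise. This family is block diagonal with respect to the left cosets of $E_\Lambda$, and each block is a copy of $(\mu_{a,b})_{a,b\in E_\Lambda}$. So it satisfies (R1) and (R2), and it satisfies (R3) for $h\in E_\Lambda$. For $h\notin E_\Lambda$ both sides of (R3) vanish, because all the measures are concentrated on $X^\Lambda$. Hence $\tilde\mu$ is a uniform resolution, and Lemma~\ref{lem:uniform} applies.
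\end{proof}

\section{Groupoid \texorpdfstring{$L^p$}{Lp}-operator algebras}\label{sec:alg}

\subsection{Singular elements}

We keep the notation of Section~\ref{sec:cond} in the next two propositions.

\begin{prop}\label{prop:necessary}
If $C^*_r(\G,\Ll)$ has no nonzero singular element, then {\rm(C)} holds at $x$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:covariant}, it suffices to construct a covariant resolution.

By Lemma~\ref{lem:D}, the representation $\bigoplus_{y\in D}\lambda^2_y$ is faithful. Let $\mathcal H$ be the Hilbert space of a countably infinite multiple of it. It has an orthonormal basis $(\varepsilon_i)$ in which each $\varepsilon_i$ is supported on a single arrow in a single summand. Let $y_i\in D$ be the range of that arrow.

The state $a\mapsto a(x)$ is a weak$^*$ limit of vector states on $\mathcal H$. Since the algebra is separable, there are unit vectors $\xi_n$ with $\langle f\xi_n,\xi_n\rangle\to f(x)$ for all $f\in\Cc(\G,\Ll)$. Taking $f\in C_c(\go)$ shows that the mass of $\xi_n$ concentrates on indices $i$ with $y_i$ near $x$. After a perturbation of norm tending to zero, we may assume that $y_i\to x$ as $n\to\infty$, uniformly over the support of $\xi_n$.

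Put $\psi_{n,i}(a)=\langle\xi_n,u_a\varepsilon_i\rangle$, and define measures on $Z$ by
\[
\mu^n_{a,b}=\sum_i\psi_{n,i}(a)\,\overline{\psi_{n,i}(b)}\;\delta_{\chi_{y_i}} .
\]
We have $\sum_i|\psi_{n,i}(a)|^2=\|u_a^*\xi_n\|^2\le1$. So along a subsequence these measures converge weak$^*$ to measures $\mu_{a,b}$. The local homeomorphism defined by $B_a$ fixes $x$. Hence $y_i\to x$ uniformly over those $i$ with $\psi_{n,i}(a)\ne0$, and so each $\mu_{a,b}$ is supported in $X$.

Condition (R1) is clear. Condition (R2) follows from
\[
\mu^n_{a,b}(Z)=\langle u_bu_a^*\xi_n,\xi_n\rangle\longrightarrow\tau(ba^{-1})=\tau(a^{-1}b).
\]

For (R3), indices with $\chi_{y_i}(h)=0$ contribute to neither side. If $\chi_{y_i}(h)\neq0$ and $y_i$ is near $x$, then $|\chi_{y_i}(h)|=1$ and $u_h\varepsilon_i=\chi_{y_i}(h)\varepsilon_i$. The sections $u_{ah}$ and $u_au_h$ are supported in bisections through $\dot a\dot h$, and they are continuous and equal at that point. Therefore
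\[
\psi_{n,i}(ah)=(1+o(1))\,\overline{\chi_{y_i}(h)}\,\psi_{n,i}(a),
\]
uniformly as $y_i\to x$. By the Cauchy--Schwarz inequality the total error tends to zero, and (R3) follows.

Finally, fix $a$. For large $n$ and $\psi_{n,i}(a)\neq0$, the vector $u_a\varepsilon_i$ is a unimodular multiple of a basis vector $\varepsilon_{i'}$. The map $i\mapsto i'$ is a bijection onto the support of $\xi_n$, and $|\psi_{n,i}(a)|=|\psi_{n,i'}(1)|$. By \eqref{eq:move}, the distance from $\chi_{y_{i'}}$ to $\dot a\chi_{y_i}$ tends uniformly to zero. Thus $\dot a_*\mu_{a,a}=\mu_{1,1}$.
\end{proof}

\begin{prop}\label{prop:sufficient}
Suppose that {\rm(C)} holds at $x$. Then for all $p\in[1,\infty]$ and $f\in\Cc(\G,\Ll)$,
\[
|f(x)|\le\sup_{y\in D}\|\lambda^p_y(f)\| .
\]
\end{prop}

\begin{proof}
Denote the right-hand side by $R$. By Lemma~\ref{lem:uniform} and Proposition~\ref{prop:boundary}, there are a uniform resolution $\mu$ and an amenable subgroup $\Lambda$ with $\mu_{1,1}(X^\Lambda)=1$. Write $f_x=\sum_gc_gg$ as a finite sum with $g\in E$. Given $\epsilon>0$, choose a finite nonempty set $F\subseteq\Lambda$ with
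\[
\sum_{g\in E_\Lambda}|c_g|\,|\dot gF\mathbin{\triangle}F|\le\epsilon|F| ,
\]
and lift it to a set $\tilde F\subseteq E_\Lambda$ of the same size.

Fix $\chi\in X^\Lambda$ for which the vectors in \eqref{eq:vectors} are defined. For a left coset $\omega=aE_\chi$ and $g\in E$, put
\[
\nu(\omega)=\frac{|\tilde F\cap\omega|}{|F|},\qquad
\kappa(g,\omega)=\langle e_\chi(a),e_\chi(ga)\rangle .
\]
By \eqref{eq:vectors}, $\kappa(g,\omega)$ does not depend on the choice of $a\in\omega$. Let $\omega_j=a_jE_\chi$, for $1\le j\le m$, be the cosets that meet $\tilde F$. Apply \eqref{eq:MZ} with
\[
T_{ij}=\chi(a_i^{-1}f_x\,a_j),\qquad\xi_j=\nu(\omega_j)^{1/p}e_\chi(a_j),\qquad\eta_i=\nu(\omega_i)^{1/q}e_\chi(a_i).
\]
The two sequence norms in \eqref{eq:MZ} equal $1$, and $\|T\|_p\le R$ by Lemma~\ref{lem:limit}(3).

The number $\chi(a_i^{-1}ga_j)$ vanishes unless $g\omega_j=\omega_i$. Since $E_\chi\subseteq E_\Lambda$, this equality forces $g\in E_\Lambda$. When it holds, \eqref{eq:vectors} gives
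\[
\chi(a_i^{-1}ga_j)\,\langle e_\chi(a_j),e_\chi(a_i)\rangle=\kappa(g,\omega_j).
\]
Hence
\begin{equation}\label{eq:weighted}
\Big|\sum_{g\in E_\Lambda}c_g\sum_\omega\nu(\omega)^{1/p}\nu(g\omega)^{1/q}\,\kappa(g,\omega)\Big|\le R,
\end{equation}
where we read $0^0$ as $0$.

The number $\nu(\omega)^{1/p}\nu(g\omega)^{1/q}$ lies between $\nu(\omega)$ and $\nu(g\omega)$. Also
\[
\sum_\omega|\nu(g\omega)-\nu(\omega)|\le\frac{|\dot gF\mathbin{\triangle}F|}{|F|}
\qquad\text{and}\qquad|\kappa|\le1 .
\]
So replacing the weights in \eqref{eq:weighted} by $\nu(\omega)$ costs at most $\epsilon$. That is,
\[
\Big|\sum_{g\in E_\Lambda}c_g\,\frac1{|F|}\sum_{a\in\tilde F}\langle e_\chi(a),e_\chi(ga)\rangle\Big|\le R+\epsilon .
\]
Now integrate over $\chi$ with respect to $\mu_{1,1}$. The integral of $\langle e_\chi(a),e_\chi(ga)\rangle$ is $\tau(a^{-1}ga)=\tau(g)$. As $\tau$ vanishes off $E_\Lambda$, we obtain $|f(x)|=|\tau(f_x)|\le R+\epsilon$.
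\end{proof}

\begin{thm}\label{thm:singular}
Let $\G$ be a second-countable, locally compact \'etale groupoid with Hausdorff unit space, and let $\Ll$ be a twist over $\G$. The following are equivalent.
\begin{enumerate}
\item $C^*_r(\G,\Ll)$ has no nonzero singular element.
\item $(\G,\Ll)$ satisfies {\rm(C)}.
\item For all $p\in[1,\infty]$ and $f\in\Cc(\G,\Ll)$,
\[
\sup_{\gamma\in\G}|f(\gamma)|\le\sup_{y\in D}\|\lambda^p_y(f)\| .
\]
\item For every nonempty $P\subseteq[1,\infty]$, the algebra $F^P_r(\G,\Ll)$ has no nonzero singular element.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:necessary}.

Assume (2) and fix $\gamma\in\G$. Choose $u$ supported in a bisection with $|u|\le1=|u(\gamma)|$. Then $|f(\gamma)|=|(u^*f)(s(\gamma))|$, and $\|\lambda_y^p(u^*)\|\le1$. So (3) follows from Proposition~\ref{prop:sufficient}.

For $p\in P$, the inequality in (3) extends by continuity to $F^P_r(\G,\Ll)$. Its right-hand side vanishes on singular elements by Lemma~\ref{lem:D}, so (3) implies (4). Finally, (1) is the case $P=\{2\}$ of (4).
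\end{proof}

\subsection{A uniqueness theorem}

Once singular elements have been excluded, the argument is the usual one; compare \cite[Section~4]{CEPSS} and \cite{BKM}.

\begin{thm}\label{thm:unique}
Suppose that $\G$ is topologically principal and that $(\G,\Ll)$ satisfies {\rm(C)}. For every nonempty $P\subseteq[1,\infty]$, each nonzero ideal of $F^P_r(\G,\Ll)$ contains a nonzero element of $C_c(\go)$.
\end{thm}

\begin{proof}
Let $a$ be a nonzero element of an ideal $I$. By Theorem~\ref{thm:singular}, its support has nonempty interior. So $a(\gamma)\ne0$ for some $\gamma$ whose source $y$ has trivial isotropy. After multiplying on the left by a section supported in a bisection, we may assume $a(y)=1$.

Choose $f\in\Cc(\G,\Ll)$ with $\|a-f\|_P<1/4$, and write $f=\sum_Bf_B$ with $f_B\in C_c(B,\Ll)$. If $y\notin B$, the compact support of $f_B$ contains no arrow from $y$ to $y$. We can therefore choose an open neighbourhood $W\subseteq\go$ of $y$ with two properties: $W\subseteq B$ whenever $y\in B$, and $f_B$ vanishes on $r^{-1}(W)\cap s^{-1}(W)$ whenever $y\notin B$. Then $f$ is continuous on $W$ and vanishes on the rest of $r^{-1}(W)\cap s^{-1}(W)$. Shrinking $W$, we may assume $|f-1|<1/2$ on $W$.

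Take $\varphi,\psi\in C_c(W)$ with $0\le\varphi\le1$ and $\psi\varphi=\psi\ne0$, and put $d=\varphi^2-\varphi a\varphi$. Since $\varphi f\varphi\in C_c(W)$, we have
\[
\|d\|_P\le\|\varphi^2-\varphi f\varphi\|_P+\|\varphi(f-a)\varphi\|_P\le\tfrac34 .
\]
So $1-d$ is invertible in the unitization. As $\psi(1-d)=\psi a\varphi\in I$, we get $\psi\in I$.
\end{proof}

\subsection{Simplicity of groupoid \texorpdfstring{$L^p$}{Lp}-operator algebras}

\begin{thm}\label{thm:simple}
Let $\G$ be a second-countable, locally compact, topologically principal \'etale groupoid with Hausdorff unit space, and let $\Ll$ be a twist over $\G$. The following are equivalent.
\begin{enumerate}
\item $C^*_r(\G,\Ll)$ is simple.
\item $\G$ is minimal and $(\G,\Ll)$ satisfies {\rm(C)}.
\item $F^P_r(\G,\Ll)$ is simple for every nonempty $P\subseteq[1,\infty]$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that some $F^P_r(\G,\Ll)$ is simple. Then $\lambda^p_y$ is injective on it for every $p\in P$ and $y\in\go$. Injectivity on $C_c(\go)$ means that the orbit of $y$ is dense. Injectivity for $y\in D$ excludes nonzero singular elements, by Lemma~\ref{lem:D}. Taking $P=\{2\}$ and using Theorem~\ref{thm:singular}, we obtain (1)$\Rightarrow$(2).

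Assume (2), and let $I$ be a nonzero closed ideal of $F^P_r(\G,\Ll)$. Then $I\cap C_0(\go)=C_0(U)$ for an open set $U$, which is nonempty by Theorem~\ref{thm:unique}. If $\psi\in C_0(U)$ and $u\in C_c(B,\Ll)$ for an open bisection $B$, then $u\psi u^*\in I\cap C_0(\go)$. So $U$ is invariant, and minimality gives $U=\go$. Hence $I$ contains $\Cc(\G,\Ll)$ and is the whole algebra. This proves (3), and (1) is a special case of (3).
\end{proof}

\begin{cor}\label{cor:converse}
Let $\G$ be as in Theorem~\ref{thm:simple}, with the trivial twist. Suppose that every isotropy group is a direct limit of virtually torsion-free solvable groups. If $F^P_r(\G)$ is simple for one nonempty $P\subseteq[1,\infty]$, then it is simple for all of them.
\end{cor}

\begin{proof}
By the first paragraph of the preceding proof, $\G$ is minimal and $\Cc(\G)$ has no nonzero singular element. For these isotropy groups, the absence of nonzero singular elements in $\Cc(\G)$ implies their absence in $C^*_r(\G)$ \cite[Theorems~H and~I]{Hume}. Now apply Theorems~\ref{thm:singular} and~\ref{thm:simple}.
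\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A twist that compactly supported sections do not detect}

Let $\go=\{x,y_1,y_2,\dots\}$ be a convergent sequence together with its limit $x$. Let $\G$ be the quotient of the group bundle $\go\times\Z$ in which the fibre over each $y_n$ is collapsed to a point. Given $\theta_n\in\TT$, let $\Ll$ be the quotient of $\go\times\Z\times\CC$ by the identifications $(y_n,k,t)\sim(y_n,0,\theta_n^kt)$. Write $\Theta$ for the set of cluster points of $(\theta_n)$.

The limit characters at $x$ are $k\mapsto\theta^k$ for $\theta\in\Theta$. The only matrix compatible with such a character is $[\theta^{l-k}]_{k,l}$. So (C) says that Lebesgue measure is a weak$^*$ limit of probability measures on $\Theta$, that is, $\Theta=\TT$.

On the other hand, let $f\in\Cc(\G,\Ll)$ be singular. Then $f(y_n)=0$ for all $n$, so $f_x$ is a Laurent polynomial vanishing on $\Theta$. If $\Theta$ is a proper arc of positive length, it follows that $C^*_r(\G,\Ll)$ has nonzero singular elements while $\Cc(\G,\Ll)$ has none. In the twisted case, then, compactly supported sections cannot decide the question even when the isotropy is abelian.

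\subsection{Groupoids associated to permutation groups}\label{ex:construction}

The remaining examples come from self-similar actions on an infinite alphabet, as in \cite{SS,MS}. Let a countable group $\Gamma$ act faithfully on a countable set $\Omega$, and let it act on $A=\Omega\times\N$ in the first coordinate. Give the set of finite and infinite words over $A$ the compact topology generated by the cylinder sets and their complements. Let $\Gamma$ act on words by $g(aw)=(ga)w$ for $a\in A$, fixing the empty word $\ew$. Define $\G(\Gamma,\Omega)$ to be the groupoid of germs of the maps
\[
\beta w\mapsto\alpha\,g(w)\qquad(\alpha,\beta\text{ finite words},\ g\in\Gamma).
\]

This groupoid is second countable, ample and effective. It is minimal because every nonempty open set contains a cylinder. Near an infinite word, each of these maps has the form $\beta w\mapsto\alpha w$, and if $\alpha\neq\beta$ this is not the identity on any nonempty open set. So infinite words are Hausdorff units with cyclic isotropy. Condition (C) holds at every Hausdorff unit, because $\tau$ is a limit character there.

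The finite words form a single orbit, and the isotropy group at $\ew$ is $\Gamma$. A sequence $a_nw_n$ tends to $\ew$ exactly when $a_n$ eventually leaves each finite subset of $A$. The germ of $g$ at $aw$ is trivial exactly when $ga=a$. Hence the limit subgroups at $\ew$ are the pointwise limits of stabilizers of points of $\Omega$.

\begin{lemma}\label{lem:steinberg}
Let $\KK$ be a field. If $\KK[\Gamma]$ acts faithfully on $\KK[\Omega]$, then the Steinberg algebra $A_\KK(\G(\Gamma,\Omega))$ is simple.
\end{lemma}

\begin{proof}
By \cite[Theorem~3.14]{CEPSS}, it is enough to show that a singular function $f$ in the Steinberg algebra is zero. As in Lemma~\ref{lem:D}, $f$ vanishes on all germs at infinite words. The singular functions form an ideal \cite[Proposition~3.7]{CEPSS}, so if $f\ne0$ we may assume that $f(\ew)\neq0$.

Fix $g\in\Gamma$, $\omega\in\Omega$ and an infinite word $w$. For large $n$, the value of $f$ at the germ of $g$ at $(\omega,n)w$ is the sum of $f(h)$ over all $h\in\Gamma$ with $h\omega=g\omega$. This sum is therefore zero. So the nonzero element $f|_\Gamma\in\KK[\Gamma]$ annihilates $\KK[\Omega]$, a contradiction.
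\end{proof}

\subsection{Simple algebras with no finite limit subgroups at a unit}\label{ex:klein}

Let $V=\Z_2\times\Z_2$. Let $\psi_1,\psi_2,\psi_3$ be its nontrivial characters, with kernels $L_1,L_2,L_3$. The function $\Phi_j=\frac14+\frac34\psi_j$ is positive definite and equals $1$ on $L_j$. The average of the three functions $\Phi_j$ is the indicator function of the identity.

Let $\Gamma=\bigoplus_{i\ge1}V$. The subgroups $\bigoplus_iL_{j_i}$ form a compact set. Let $\Omega$ be the disjoint union of the coset spaces of a countable dense subset of them. Then these subgroups are exactly the limit subgroups of $\G=\G(\Gamma,\Omega)$ at $\ew$. For $F\subseteq V^n$, the $3^n$ correlation matrices
\[
M(a,b)=\prod_{i=1}^n\Phi_{j_i}(a_i^{-1}b_i)
\]
are each compatible with a limit subgroup, and their average is the identity. So (C) holds, and $F^P_r(\G)$ is simple for every $P$ by Theorem~\ref{thm:simple}.

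All isotropy groups here are abelian, and every limit subgroup at $\ew$ is infinite. In \cite[Theorem~G]{Hume2}, a covering condition by cosets of \emph{finite} limit subgroups is stated to characterize vanishing of the singular ideal when the isotropy is amenable. This example shows that the condition is not necessary.

\subsection{Simplicity of the Steinberg algebra is not sufficient}\label{ex:lazy}

Our last example shows that the $C^*$-algebra in Theorem~\ref{thm:simple}(1) cannot be replaced by the Steinberg algebra for any $p\in(1,\infty)$. The case $p=2$ concerns the third question in \cite{CEPSS}. We produce the singular element by the scattering technique of Mart\'inez and Szak\'acs \cite{MS}.

\begin{prop}
There is a second-countable, minimal, effective ample groupoid $\G$ such that $A_\KK(\G)$ is simple for every field $\KK$, while $F^p_r(\G)$ is not simple for any $p\in(1,\infty)$.
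\end{prop}

\begin{proof}
Let $\Gamma=\Gamma_1*\Gamma_2*\Gamma_3$, where each $\Gamma_i$ is free of rank two. We say that a nontrivial element of $\Gamma_i$ has type $i$, and we write reduced words as $s_n\cdots s_1$. A \emph{labelling} is a map $\ell:\Gamma\to\{1,2,3\}$ such that $\ell(s_n\cdots s_1)$ differs from the type of $s_n$.

Let $\Omega_\ell$ be the set of reduced words $s_n\cdots s_1$, including the identity, in which the type of $s_{k+1}$ differs from $\ell(s_k\cdots s_1)$ for $0\le k<n$. The set $\{w\in\Omega_\ell:\ell(w)\neq i\}$ is a union of cosets $\Gamma_iw$. Let $\Gamma_i$ act on this set by left multiplication, and trivially on the rest of $\Omega_\ell$. This defines an action of $\Gamma$. Each point is fixed by exactly one of the $\Gamma_i$, and has trivial stabilizer in the other two.

Since there are three labels, each $g\in\Gamma$ belongs to some $\Omega_\ell$. Choose one such $\ell$ for each $g$, and let $\Omega$ be the disjoint union of the corresponding sets. Let $0\neq c\in\KK[\Gamma]$, let $g$ be a longest word in its support, and let $\omega$ be the identity in the set $\Omega_\ell$ chosen for $g$. For $h\in\Gamma$, the word $h\omega$ either equals $h$ or is shorter than $h$, and $g\omega=g$. So the coefficient of $g$ in $c\omega$ is $c(g)\ne0$. Thus $\KK[\Gamma]$ acts faithfully on $\KK[\Omega]$. By Lemma~\ref{lem:steinberg}, the groupoid $\G=\G(\Gamma,\Omega)$ has simple Steinberg algebras.

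Identify $g\in\Gamma$ with the characteristic function of its bisection of germs. Let $m_i\in\Cc(\G)$ be the average of the two free generators of $\Gamma_i$ and their inverses. On $\ell^2(\Gamma_i)$ it has norm $\sqrt3/2$ by Kesten's theorem \cite{Kesten}. By interpolation, its norm on $\ell^p(\Gamma_i)$ is less than $1$ for $1<p<\infty$.

Every $\Gamma_i$-orbit in a fibre $\G_y$ is either free or a single point. Hence $m_i^n$ converges in $F^p_r(\G)$ to an element $q_i$, and $\lambda^p_y(q_i)$ is the coordinate projection onto the arrows fixed by $\Gamma_i$. An arrow with range $\ew$ is fixed by no $\Gamma_i$, and every other arrow is fixed by exactly one. So $1-q_1-q_2-q_3$ is the characteristic function of the single unit $\ew$. This element is nonzero, and it lies in the kernel of $\lambda^p_y$ for every infinite word $y$. Therefore $F^p_r(\G)$ is not simple.
\end{proof}

\end{document}
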